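\documentclass[11pt]{article}
\usepackage{hyperref,amsmath,amsthm,amsfonts,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zz}{{\mathbf Z}}
\newcommand{\qq}{{\mathbf Q}}
\newcommand{\rr}{{\mathbf R}}
\newcommand{\ff}{{\mathbf F}}
\newcommand{\ch}{\mathcal H}
\newcommand{\cl}{\mathcal L}
\newcommand{\cm}{\mathcal M}
\newcommand{\crr}{\mathcal R}
\newcommand{\cw}{\mathcal W}
\newcommand{\wh}{\widehat}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\lead}{\operatorname{lead}}

\begin{document}

\title{The twisted Singer conjecture for virtually compact special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the twisted Singer conjecture for closed aspherical $n$-manifolds with virtually compact special fundamental group.
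That is, the kernel of any nonzero homomorphism from such a group to $\zz$ has no $\ell^2$-homology outside degree $\lfloor n/2\rfloor$.
\end{abstract}

\section*{ }
Every countable group $H$ has \emph{$\ell^2$-Betti numbers} $b_i^{(2)}(H)\in[0,\infty]$ (see \cite{luck}).
Let $M$ be a closed aspherical $n$-manifold with fundamental group $\pi$.
The \emph{Singer conjecture} says that $b_i^{(2)}(\pi)=0$ for $i\ne n/2$.
The \emph{twisted Singer conjecture} of Chen \cite[Conjecture~1.2]{chen} says that, for every nonzero homomorphism $\phi:\pi\to\zz$,
\[
	b_i^{(2)}(\ker\phi)=0\quad\text{for } i\neq\lfloor n/2\rfloor .
\]
In dimension $3$ it follows from work of Friedl and L\"uck \cite{fl}.
Chen proves it for a class of arithmetic hyperbolic manifolds arising from congruence subgroups.

Let $X$ be a compact, nonpositively curved cube complex whose hyperplanes are embedded and co-oriented.
Denote by $A(X)$ the right-angled Artin group (RAAG) with one generator for each hyperplane, two generators commuting when the hyperplanes cross.
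$X$ is \emph{special} if the natural map from $X$ to the Salvetti complex of $A(X)$ is a local isometry.
This property passes to finite covers, and it implies that $\pi_1(X)$ embeds in $A(X)$ (see \cite{hw}).
A group is \emph{virtually compact special} if some subgroup of finite index is the fundamental group of such an $X$.

\begin{theorem}\label{t:main}
	Suppose $M$ is a closed aspherical $n$-manifold and $\pi=\pi_1(M)$ is virtually compact special.
	Let $\phi:\pi\to\zz$ be a nonzero homomorphism.
	Then $b_i^{(2)}(\ker\phi)=0$ for $i\ne\lfloor n/2\rfloor$.
	If $n$ is even, then $b^{(2)}_{n/2}(\ker\phi)$ is zero when $\chi(M)=0$ and is infinite otherwise.
\end{theorem}

The ordinary Singer conjecture for these manifolds is a case of a recent theorem of Choi \cite[Theorem~1.1]{choi}, which covers all groups that virtually embed in a RAAG.
(For virtually residually torsion-free nilpotent groups, see \cite{links}.)
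We use both his theorem and his method.

\begin{corollary}\label{c:examples}
	The twisted Singer conjecture holds for every closed aspherical manifold whose fundamental group is word hyperbolic and acts properly and cocompactly on a CAT(0) cube complex.
	In particular, it holds for all closed arithmetic hyperbolic manifolds of simplest type.
	It also holds for the Davis manifolds of right-angled Coxeter groups.
\end{corollary}
\begin{proof}
	These groups are virtually compact special by \cite{agol}, \cite{bhw} and \cite{hw}, respectively.
\end{proof}

Suppose $n$ is odd and $\phi$ has image $m\zz$, with $m>0$.
The \emph{twisted $\ell^2$-Euler characteristic} is $\chi^{(2)}(M;\phi):=m\sum(-1)^ib_i^{(2)}(\ker\phi)$.
For $n=3$ it is minus the Thurston norm of $\phi$ (see \cite{fl}).

\begin{corollary}[cf.~\cite{chen}]\label{c:norm}
	Suppose $M$ is as in Theorem~\ref{t:main} and $n=2k+1$.
	Then $\phi\mapsto(-1)^k\chi^{(2)}(M;\phi)$ extends to a seminorm on $H^1(M;\rr)$.
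\end{corollary}
\begin{proof}
	By Theorem~\ref{t:main}, the function is $\phi\mapsto m\,b_k^{(2)}(\ker\phi)$.
	By \cite[Theorem~1.2]{jks}, this is the thickness function of a polytope for any torsion-free group of type $F\!P_k(\qq)$ which satisfies the Atiyah conjecture and has $b_k^{(2)}=0$.
	The last two conditions hold for $\pi$ by \cite{schreve} and \cite{choi}.
\end{proof}

Choi's method works in characteristic $2$, and there it readily gives the analog of Theorem~\ref{t:main} (see Remark~\ref{r:end}).
The difficulty is that $\ker\phi$ need not have any finiteness properties, so vanishing mod $2$ does not imply vanishing over $\qq$.
For example, the module $\zz[t^{\pm1}]/(2t-1)$ is zero mod $2$.
We pass to characteristic $0$ only for subgroups carried by compact, locally convex subcomplexes.
This settles the case where $\phi$ is a combination of classes dual to hyperplanes.
A Novikov ring argument then reduces the general case to that one.

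From now on, $\ff$ is either $\qq$ or $\ff_2$, and $G$ is a subgroup of a RAAG.
Such a group is residually torsion-free nilpotent, hence bi-orderable.
Let $D_G$ be the division closure of $\ff G$ in the Malcev--Neumann ring $\ff((G))$.
The following facts are standard.
\begin{enumerate}[\upshape (D1)]
	\item $D_G$ does not depend on the order.
	Automorphisms of $G$ extend to $D_G$, and so does the anti-automorphism $g\mapsto g^{-1}$ (see \cite{hughes}).
	Moreover, $D_G$ is \emph{universal}: no homomorphism from $\ff G$ to a division ring gives a matrix a larger rank than it has over $D_G$ (see \cite{jaikin}).
	\item If $H\le G$, then $D_H\subseteq D_G$, and the elements of $D_H$ are supported in $H$.
	So, $V_H:=\ff G\otimes_{\ff H}D_H$ embeds in $D_G$.
	It is all of $D_G$ when $H$ has finite index.
	Put
	\[
		\ch_i(H):=H_i(H;D_H)=H_i(G;V_H).
	\]
	This is a right vector space over $D_H$.
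	For $\ff=\qq$, its dimension is $b_i^{(2)}(H)$ (see \cite{jl} and \cite[Ch.~10]{luck}).
	\item Suppose $L$ is normal in $H$ and $H/L\cong\zz^r$.
	Then $R=\ff H\cdot D_L$ is an iterated skew Laurent polynomial ring over $D_L$.
	It is a Noetherian domain with Ore field of fractions $D_H$.
	Hence,
	\begin{equation}\label{e:ore}
		\ch_i(H)=\ch_i(L)\otimes_R D_H .
	\end{equation}
\end{enumerate}

\begin{lemma}[{cf.~\cite[\S4]{choi}}]\label{l:rank}
	Suppose $C$ is a complex of finitely generated free $\zz G$-modules.
	Then the dimension of $H_i(C\otimes_{\zz G}D_G)$ for $\ff=\qq$ is at most its dimension for $\ff=\ff_2$.
\end{lemma}
\begin{proof}
	It suffices to show that a square matrix over $\zz G$ which is invertible over $\ff_2((G))$ is invertible over $D_G$ for $\ff=\qq$.
	Let $O$ be the inverse limit of the Malcev--Neumann rings $(\zz/2^m)((G))$.
	It is torsion-free and $2$-adically complete, and $O/2O=\ff_2((G))$.
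	So, the matrix is invertible over $O$, and $O[1/2]$ is a division ring containing $\qq G$.
	Now apply universality.
\end{proof}

\begin{lemma}[{Choi \cite[Theorem~3.5 and Lemma~3.3]{choi}}]\label{l:tor}
	Put $D=D_G$.
	Then $D\otimes_{\ff G}D=D$, and $\Tor_i^{\ff G}(D,D)=0$ for $i>0$.
	If $G=J_1*_LJ_2$, then the natural map
	\[
		D\otimes_{D_L}D\to (D\otimes_{D_{J_1}}D)\oplus(D\otimes_{D_{J_2}}D)
	\]
	is injective.
\end{lemma}

If $x$ lies in both $D_{J_1}$ and $D_{J_2}$, then this map kills $x\otimes1-1\otimes x$.
So, $x\otimes 1=1\otimes x$, which forces $x\in D_L$.
Thus, whenever $J_1*_LJ_2$ is a subgroup of a RAAG,
\begin{equation}\label{e:meet}
	D_{J_1}\cap D_{J_2}=D_L .
\end{equation}

A subgroup $P$ of a RAAG $A$ is \emph{standard} if it is generated by some of the standard generators.
In that case,
\[
	\wh A:=\langle A,t\mid tp=pt\text{ for all }p\in P\rangle
\]
is again a RAAG.
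Let $\theta$ denote conjugation by $t$, applied to vectors entrywise.

\begin{lemma}\label{l:descent}
	Suppose $P\le A$ is standard and $K\le A$ is any subgroup.
	Put $L=K\cap P$.
	\begin{enumerate}[\upshape (a)]
		\item Let $U$ be a left (or right) subspace of $D_K^b$ with $U\cap D_L^b=0$.
		Let $U_i$ be the span of $\theta^iU$ over $D_{\wh A}$.
		Then $U_0\cap\dots\cap U_b=0$.
		\item Multiplication $D_P\otimes_{D_L}D_K\to D_A$ is injective.
	\end{enumerate}
\end{lemma}
\begin{proof}
	The groups $\theta^iA$ generate their amalgam over $P$.
	By the normal form theorem, the groups $K_i=\theta^iK$ generate their amalgam over $L$.

	(a) Put $W_r=U_0\cap\dots\cap U_r$, so that $W_{r+1}=W_r\cap\theta W_r$.
	Suppose $W_b\neq0$.
	Counting dimensions, we find $r<b$ with $W_{r+1}=W_r$, and then $\theta W_r=W_r$.
	The reduced echelon basis of $W_r$ is unique, so its entries are fixed by $\theta$.
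	They lie in $D_{J_1}$, where $J_1=\langle K_0,\dots,K_r\rangle$, because $W_r$ is defined over that division ring.
	Therefore, they also lie in $D_{J_2}$, where $J_2=\theta^{r+1}J_1$.
	By \eqref{e:meet}, they lie in $D_L$.
	So, the basis vectors belong to $U_0\cap D_L^b=U\cap D_L^b=0$, a contradiction.

	(b) Suppose $x_1,\dots,x_b\in D_K$ are left linearly independent over $D_L$.
	Let $U$ be the space of left linear relations among them over $D_K$.
	Then $U_i$ is the space of relations among $\theta^ix_1,\dots,\theta^ix_b$ over $D_{\wh A}$.
	A relation among the $x_j$ with coefficients in $D_P$ is fixed by $\theta$, so it lies in every $U_i$.
	By (a), it is zero.
\end{proof}

The first assertion of the next lemma is \cite[Proposition~4.4]{choi}.
We repeat Choi's proof in order to check that it also gives the second.

\begin{lemma}\label{l:square}
	Suppose $G$ is the fundamental group of a closed aspherical $n$-manifold, $n>0$.
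	Let $V$ be an $\ff_2G$-module with $H_i(G;V\otimes V)=0$ for $i>0$.
	Then $H^p(G;V)=0$ for $2p<n$.
	If $2p=n$ and $\alpha\in H^p(G;V)$ is nonzero, then $\alpha\cup\alpha\neq0$ in $H^n(G;V\otimes V)$.
\end{lemma}
\begin{proof}
	Put $W=V\otimes V$, and omit $G$ from the notation for cohomology.
	By Poincar\'e duality, $H^q(W)=0$ for $q<n$.
	Suppose $2p\le n$ and $\alpha\in H^p(V)$ satisfies $\alpha\cup\alpha=0$ (which is automatic for $2p<n$).
	We show that $\alpha=0$.
	By induction, we may assume $H^q(V)=0$ for $q<p$.

	Let $\nu:W\to W$ be the sum of the identity and the interchange of factors.
	Put $Z=\ker\nu$ and $B=\operatorname{im}\nu$.
	There are exact sequences
	\[
		0\to Z\to W\to B\to0,\qquad 0\to B\to Z\to V\to0,
	\]
	where $Z\to V$ sends $v\otimes v$ to $v$.
	We have $H^0(Z)=0$.
	If $q<p$ and $H^q(Z)=0$, then the second sequence gives $H^q(B)=0$, and the first gives $H^{q+1}(Z)=0$.
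	Hence, $H^p(Z)=0$.

	Let $a$ be a cocycle representing $\alpha$.
	Steenrod's products $c_i=a\cup_ia\in C^{2p-i}(W)$ satisfy $\delta c_{i+1}=\nu c_i$ and $c_p(\sigma)=a(\sigma)\otimes a(\sigma)$ (see \cite{steenrod}).
	We construct cocycles $z_0,\dots,z_p$ such that $z_i-c_i$ takes values in $B$.
	Start with $z_0=c_0$.
	For $i<p$, the cocycle $z_i$ is a coboundary $\delta w_i$: by hypothesis if $i=0$, and because $2p-i<n$ if $i>0$.
	Put $z_{i+1}=c_{i+1}+\nu w_i$.
	Then $\delta z_{i+1}=\nu(c_i+z_i)=0$.
	The last cocycle $z_p$ takes values in $Z$ and maps to $a$.
	Since $H^p(Z)=0$, we get $\alpha=0$.
\end{proof}

For the rest of the paper, $G$ is also the fundamental group of a closed aspherical $n$-manifold, $n>0$.
Call a subgroup $H\le G$ \emph{taut} over $\ff$ if
\[
	\ch_j(H)\to\ch_j(G)\quad\text{is injective for all } j\ge n/2 .
\]
By (D2), this condition is unchanged when $G$ is replaced by a finite index subgroup containing $H$.

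\begin{lemma}\label{l:standard}
	Suppose $G\le A$, where $A$ is a RAAG, and $H=G\cap P$ for a standard subgroup $P\le A$.
	Then $H$ is taut over $\ff_2$.
	If $H$ has a finite classifying space, then it is also taut over $\qq$.
\end{lemma}
\begin{proof}
	First let $\ff=\ff_2$, and put $V=V_H$.
	For $g\in G$, put $L_g=H\cap gHg^{-1}$.
	Using the anti-automorphism in (D1), and decomposing $V$ into double cosets, we get
	\begin{equation}\label{e:cosets}
		H_i(G;V\otimes V)=\Tor_i^{\ff H}(D_H,V)=\bigoplus_{HgH}\Tor_i^{\ff L_g}(D_H,\,D_{gHg^{-1}}\,g).
	\end{equation}
	In each summand, both arguments are vector spaces over $D_{L_g}$.
	By Lemma~\ref{l:tor}, the summand is $0$ for $i>0$, and for $i=0$ it is $D_H\otimes_{D_{L_g}}D_{gHg^{-1}}\,g$.
	So, Lemma~\ref{l:square} and Poincar\'e duality give $\ch_j(H)=0$ for $j>n/2$.

	The map $H_0(G;V\otimes V)\to H_0(G;D_G\otimes D_G)=D_G$ is multiplication.
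	Since $L_g=gHg^{-1}\cap P$, it is injective on each summand by Lemma~\ref{l:descent}(b).
	The image of a summand consists of series supported in $HgH$, so the whole map is injective.
	By duality, $H^n(G;V\otimes V)\to H^n(G;D_G\otimes D_G)$ is injective.
	Hence, a class $\alpha\in H^{n/2}(G;V)$ which dies in $H^{n/2}(G;D_G)$ satisfies $\alpha\cup\alpha=0$.
	By Lemma~\ref{l:square}, $\alpha=0$.
	Thus, $H$ is taut over $\ff_2$.

	Now suppose $H$ has a finite classifying space.
	By Lemma~\ref{l:rank}, $\ch_j(H)=0$ for $j>n/2$ over $\qq$ as well.
	The same is true of $G$ (take $P=A$).
	It remains to consider $j=n/2$.
	We express injectivity in this degree as the vanishing of a homology group of one finite complex.

	Choose finite free resolutions $C(H)$ and $C(G)$ of $\zz$, and an $H$-equivariant chain map between them which covers the identity of $\zz$.
	Since $t$ centralizes $H$, conjugation by $t^i$ turns it into a chain map from $C(H)$ to a resolution $C(\theta^iG)$.
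	Let $b$ be the dimension of $\ch_j(H)$ for $\ff=\ff_2$.
	Induce all these complexes up to $\zz\wh A$, and let $E$ be the mapping cone of the resulting map
	\[
		C(H)\otimes_{\zz H}\zz\wh A\ \to\ \bigoplus_{i=0}^b C(\theta^iG)\otimes_{\zz[\theta^iG]}\zz\wh A .
	\]
	For either field, put $D=D_{\wh A}$.
	Since $H_{j+1}(\theta^iG;D)=0$,
	\begin{equation}\label{e:cone}
		H_{j+1}(E\otimes_{\zz\wh A} D)=\bigcap_{i=0}^b\ker\bigl(H_j(H;D)\to H_j(\theta^iG;D)\bigr).
	\end{equation}
	Use a basis of $\ch_j(H)$ as coordinates on $H_j(H;D)$, and let $U$ be the kernel of $H_j(H;D_G)\to H_j(G;D_G)$.
	The $i$th kernel in \eqref{e:cone} is the span of $\theta^iU$.
	The vectors of $U$ with entries in $D_H$ form the kernel of $\ch_j(H)\to\ch_j(G)$.
	For $\ff=\ff_2$, we have shown that this last kernel is $0$.
	So, \eqref{e:cone} vanishes, by Lemma~\ref{l:descent}(a) with $K=G$.
	By Lemma~\ref{l:rank}, it also vanishes for $\ff=\qq$.
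	A vector of $U$ with entries in $D_H$ is fixed by $\theta$, and so lies in \eqref{e:cone}.
	Therefore, $H$ is taut over $\qq$.
\end{proof}

From here until the final remark, $\ff=\qq$ and $G=\pi_1(X)$, where $X$ is a compact special cube complex.
Let $\cw$ be the set of hyperplanes of $X$.
Counting crossings with signs defines a homomorphism
\[
	w_X:G\to\zz^{\cw}.
\]
A \emph{wall class} on $X$ is a homomorphism $G\to\zz$ which vanishes on $\ker w_X$.

\begin{lemma}\label{l:wall}
	The kernel of a wall class is taut.
\end{lemma}
\begin{proof}
	We first show that $N=\ker w_X$ is taut.
	Given $l\geq 1$, let $X'\to X$ be the finite cover with group $G'=w_X^{-1}((2l+1)\zz^\cw)$.
	Counting crossings from the base vertex gives each vertex of $X'$ coordinates in $(\zz/(2l+1))^\cw$.
	If a hyperplane of $X'$ lies over $u\in\cw$, then the initial vertices of its dual edges all have the same $u$-coordinate.
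	Mark the hyperplane if this coordinate is $l$.
	Consider the union of the cubes which meet no marked hyperplane, and let $Y_l$ be its component containing the base vertex.

	The subcomplex $Y_l$ is compact and locally convex.
	So, it is a finite classifying space for a subgroup $H_l\le G'$.
	Let $P\le A(X')$ be generated by the unmarked hyperplanes.
	A shortest based loop representing an element of $G'$ spells a reduced word in $A(X')$, and a reduced word for an element of $P$ uses only generators of $P$.
	Hence, $H_l=G'\cap P$.
	By Lemma~\ref{l:standard}, $H_l$ is taut.

	Along a based edge path in $Y_l$, all the integer crossing numbers stay in $[-l,l]$.
	Since they are divisible by $2l+1$ at the end of a loop, $H_l\le N$.
	Conversely, $H_l$ contains every element of $N$ represented by a loop of length at most $l$.
	So, each finitely generated subgroup of $N$ lies in some $H_l$, and each class in $\ch_j(N)$ comes from some $\ch_j(H_l)$.
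	It follows that $N$ is taut.

	Now let $K$ be the kernel of a wall class.
	Then $K/N$ is free abelian of finite rank.
	By \eqref{e:ore}, any class in $\ch_j(K)$ has the form $yd^{-1}$, with $y\in\ch_j(N)$ and $0\neq d\in D_K$.
	If $j\ge n/2$ and the class dies in $\ch_j(G)$, then so does $y$.
	Hence, $y=0$.
\end{proof}

Define a tower of finite covers $X_i\to X$, with groups $G_i$, as follows.
Put $X_0=X$, and
\[
	N_i:=\ker w_{X_i},\qquad G_{i+1}:=\ker(w_{X_i}\bmod 2).
\]
Deck transformations permute hyperplanes, so all these subgroups are normal in $G$.
Also, $N_{i+1}\le N_i\le G_{i+1}\le G_i$.
The next lemma is a version of Agol's theorem that RAAGs are virtually residually finite rationally solvable.

\begin{lemma}[cf.~\cite{agolrfrs}]\label{l:tower}
	$\bigcap N_i=1$.
\end{lemma}
\begin{proof}
	Label and orient the edges of each $X_i$ by the generators of $A(X)$.
	Represent $g\ne1$ by a shortest based loop, and lift it to a path $\gamma$ in $X_i$.
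	It spells a reduced word.
	If its edges are dual to distinct hyperplanes of $X_i$, then $g\notin N_i$.
	Otherwise, choose two edges $e$, $e'$ of $\gamma$ which are dual to the same hyperplane $u$, as close together along $\gamma$ as possible.
	It suffices to show that the corresponding edges of the lift of $\gamma$ to $X_{i+1}$ are dual to distinct hyperplanes, for then the number of such pairs decreases at each step.

	Let $a$ be the label of $e$.
	If some edge between $e$ and $e'$ has a label which equals $a$ or does not commute with $a$, let $v$ be its hyperplane.
	If not, then $\gamma$ traverses $e$ and $e'$ in the same direction (because the word is reduced), and we put $v=u$.
	In both cases, $v$ does not cross $u$, and the part of $\gamma$ between the initial vertices of the oriented edges $e$ and $e'$ crosses $v$ exactly once.
	The parity of the number of crossings with $v$ is a well-defined function on the vertices of $X_{i+1}$.
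	Since $v$ does not cross $u$, it is constant on the initial vertices of the edges dual to any one hyperplane over $u$.
	It takes different values at the initial vertices of the lifts of $e$ and $e'$.
\end{proof}

Given $\psi:G\to\zz$, the \emph{Novikov ring} $\wh{\qq G}^{\psi}$ consists of the formal sums $\sum c_gg$ which, for each $r$, have only finitely many nonzero terms with $\psi(g)\le r$.
A complex of finitely generated free $\qq G$-modules \emph{splits along $\psi$} if, for each of its boundary matrices $\partial$, there is a matrix $h$ over $\wh{\qq G}^{\psi}$ with $\partial h\partial=\partial$.

The following lemma is a variant of Kielak's theorem \cite{kielak} that $D_G$ is covered by Novikov rings of finite index subgroups.
We give a proof because we need $\psi$ to be a wall class.
The use of orders is as in Okun--Schreve \cite{os}.

\begin{lemma}\label{l:novikov}
	Suppose $C$ is a finite complex of finitely generated free right $\qq G$-modules.
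	Then there are an index $i$ and a nonzero wall class $\psi$ on $X_i$ such that $C$, regarded as a complex over $\qq G_i$, splits along $\psi$.
\end{lemma}
\begin{proof}
	For each $i$, order the free abelian group $B_i=G_i/N_i$.
	Choose a transversal $T_i$, so that $G=\coprod_{\tau\in T_i}G_i\tau$.
	Define $f_i:G\to B_i$ by $f_i(g\tau)=gN_i$, for $g\in G_i$.
	Give $\Gamma_i=B_0\times\dots\times B_i$ the lexicographic order, and put $F_i=(f_0,\dots,f_i)$.
	For $g\in G_i$ and $g'\in G$,
	\[
		F_i(gg')=\eta_i(g)+F_i(g'),
	\]
	where $\eta_i:G_i\to\Gamma_i$ is a homomorphism with kernel $N_i$.

	Suppose $g,g'\in G$, and $j\le i$ is the first index with $g'g^{-1}\notin N_j$.
	Then $g'g^{-1}\in G_j$, and its class in $B_j$ is the first nonzero coordinate of $F_i(g')-F_i(g)$.
	So, $F_i$ induces a total order on $G/N_i$.
	This order is invariant under $G$ on the right and under $G_i$ on the left, and $G/N_{i+1}\to G/N_i$ is monotone.

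	We have $D_G=\bigoplus_{\tau\in T_i}D_{G_i}\tau$.
	By (D3), $D_{G_i}$ embeds in the Malcev--Neumann crossed product $D_{N_i}((G_i/N_i))$, formed using the order just defined.
	So, each $z\in D_G$ has an \emph{$i$-expansion} $\sum z_q$, indexed by a well-ordered set of cosets $q\in G/N_i$, with $z_q\in D_{N_i}q$.
	For $z\neq0$, let $\lead(z)$ be the least $q$ with $z_q\ne0$, and call that $z_q$ the \emph{leading term}.
	The $(i+1)$-expansion of $z$ is obtained by expanding each $z_q$.
	(On $D_{G_{i+1}}$, the two procedures are ring homomorphisms which agree on $\qq G_{i+1}$, and both commute with right multiplication by $G$.)

	Fix $i$.
	For $0\ne x\in D_G$, define $\lambda_x:G/N_i\to G/N_i$ by $\lambda_x(g)=\lead(gx)$.
	It commutes with the left action of $G_i$.
	We claim it is an increasing bijection.
	First suppose that $x\in\qq G\cdot D_{N_i}$, with finite support $S\subseteq G/N_i$.
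	Then $\lambda_x(g)=\min gS$, which is strictly increasing by right invariance.
	It follows that $\lead(zx)=\lambda_x(\lead z)$ for all $z\neq 0$.
	The map $g\mapsto\min gS$ covers the corresponding map of $G/N_{i-1}$ (where $N_{-1}=G$), and it commutes with the left action of $N_{i-1}/N_i$.
	By induction on $i$, it is bijective.
	A general $x$ has the form $ab^{-1}$, with $a,b\in\qq G\cdot D_{N_i}$.
	Then $\lambda_b\lambda_x=\lambda_a$, which proves the claim.

	Define a ring homomorphism $\rho$ from $D_G$ to matrices over $D_{G_i}$ by $\tau x=\sum_{\tau'}\rho(x)_{\tau\tau'}\tau'$.
	For a matrix of series, give a term in the coset $gN_i$ and in position $(\tau,\tau')$ the \emph{degree} $F_i(g\tau')-F_i(\tau)$.
	Degrees add under multiplication.
	Let $\cm_i$ be the ring of those matrices of series whose terms lie in $\qq G_i$, and whose degrees lie in finitely many translates of a monoid generated by finitely many positive elements of $\Gamma_i$.

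	Call $x\in D_G$ \emph{$i$-monic} if, for each $g\in G$, the leading term of the $i$-expansion of $gx$ is a nonzero rational multiple of a group element.
	Let $\crr_i$ be the smallest subring of $D_G$ which contains $\qq G$ and contains the inverse of each of its $i$-monic elements.
	We show that
	\begin{equation}\label{e:control}
		\rho(\crr_i)\subseteq\cm_i .
	\end{equation}
	Suppose $x$ is $i$-monic and $\rho(x)\in\cm_i$.
	Let $\Delta$ be the matrix which keeps, in row $\tau$ of $\rho(x)$, only the leading term of $\tau x$.
	Since $\lambda_x$ is a $G_i$-equivariant bijection, $\Delta$ is a monomial matrix, and it is invertible over $\qq G_i$.
	Write $\rho(x)=(1-\Xi)\Delta$, so that $\Xi\in\cm_i$.
	Each term in row $\tau$ of $\Xi$ has degree $F_i(\lambda_x^{-1}(q))-F_i(\tau)$, for some $q>\lambda_x(\tau)$.
	This degree is positive, since $\lambda_x$ is increasing.
	By Dickson's lemma, the positive elements in a translate of a finitely generated positive monoid are contained in another finitely generated positive monoid.
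	Hence, $\sum_{m\geq 0}\Xi^m$ is a well-defined element of $\cm_i$.
	So, $\rho(x^{-1})=\Delta^{-1}\sum\Xi^m\in\cm_i$, which proves \eqref{e:control}.

	An $i$-monic element is $(i+1)$-monic, so $\crr_i\subseteq\crr_{i+1}$.
	Suppose $0\neq x\in\crr_i$.
	By \eqref{e:control}, the leading terms of the $gx$ lie in $\qq G$, and there are finitely many of them up to left translation.
	By Lemma~\ref{l:tower}, each of their supports injects into $G/N_j$ for large $j$.
	Then $x$ is $j$-monic.
	Thus, $\bigcup\crr_i$ is a division ring, and so it equals $D_G$.

	For each boundary matrix $\partial$ of $C$, choose a matrix $h$ over $D_G$ with $\partial h\partial=\partial$.
	All the entries of these matrices lie in one $\crr_i$.
	By \eqref{e:control}, the degrees occurring in the $\rho(h)$ lie in finitely many translates of a monoid generated by a finite set $\Pi$ of positive elements.
	Since $G$ is infinite, Lemma~\ref{l:tower} shows that $G_i\ne N_i$.
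	So, we may enlarge $\Pi$ to contain an element of $\eta_i(G_i)$.
	Choose a homomorphism $\mu:\Gamma_i\to\zz$ which is positive on $\Pi$.
	Then $\psi=\mu\eta_i$ is a nonzero wall class on $X_i$, and the expansions of the entries of each $\rho(h)$ lie in $\wh{\qq G_i}^{\psi}$.
	Finally, $\rho(\partial)$ is the matrix of $\partial$ over $\qq G_i$ in the basis given by the $\tau^{-1}$, and $\rho(\partial)\rho(h)\rho(\partial)=\rho(\partial)$.
\end{proof}

\begin{lemma}\label{l:transfer}
	Let $C$ be a finite free resolution of $\qq$ by right $\qq G$-modules.
	Suppose $\psi:G\to\zz$ is nonzero, $\ker\psi$ is taut, and $C$ splits along $\psi$.
	Then $\ker\phi$ is taut for every nonzero $\phi:G\to\zz$.
\end{lemma}
\begin{proof}
	Put $K=\ker\psi$, $N=\ker\phi$ and $L=K\cap N$.
	We may assume that $K\ne N$, so that $K/L$ and $N/L$ are infinite cyclic, and that $\psi(s)=1$ for some $s\in G$.
	Put $R=\qq K\cdot D_L$ and $R'=\qq N\cdot D_L$.
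	Then $V_L$ is the skew Laurent polynomial ring $R[s^{\pm1}]$, and
	\[
		\wh{\qq G}^{\psi}\subseteq R((s))\subseteq D_K((s))\supseteq D_G .
	\]
	Fix $j\ge n/2$.
	Let $T$ be the kernel of $\ch_j(L)\to\ch_j(G)$, a right $R[s^{\pm1}]$-module.
	Since $K$ is taut, $T$ maps to $0$ in $\ch_j(K)$.
	By \eqref{e:ore}, $T$ is a torsion $R$-module.
	We shall show that it is also a torsion $R'$-module.
	This suffices: a class in the kernel of $\ch_j(N)\to\ch_j(G)$ has the form $yd^{-1}$ with $y\in T$, and an $R'$-torsion element maps to $0$ in $\ch_j(N)$.

	Write $C_j=(\qq G)^a$ and $\partial=\partial_{j+1}$, and choose $h$ over the Novikov ring with $\partial h\partial=\partial$.
	Let $\cl$ be the set of vectors in $R[s]^a$ which are boundaries over $D_G$.
	It is finitely generated over the Noetherian ring $R[s]$.
	Its image $T^+$ in $T$ generates $T$ over $R[s^{\pm1}]$.

	Suppose $y\in\cl$.
	Computing in $D_K((s))$, we have $y=\partial hy$.
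	The entries of $hy$ lie in $R((s))$.
	Write $hy=v+v'$, where $v$ has entries in $R[s^{\pm1}]$ and $v'$ has such high order in $s$ that $\partial v'$ involves only positive powers of $s$.
	Then $y-\partial v=\partial v'$ lies in $R[s]^as$ and is a boundary over $D_G$.
	So, it lies in $\cl s$.
	This shows that $T^+=T^+s$.

	Let $z_1,\dots,z_r$ generate $T^+$ over $R[s]$.
	By the last paragraph, there is a $d$ such that each $z_b$ lies in the $R$-span of the $z_cs^e$ with $1\le e\le d$.
	Hence, each $z_bs^{-d}$ lies in the $R$-span of the $z_cs^{-e}$ with $0\le e<d$.
	It follows that
	\[
		T^-:=\sum_c z_cR[s^{-1}]
	\]
	is finitely generated over $R$.
	Since it is also $R$-torsion, it has finite dimension over $D_L$.

	Any $z\in T$ lies in $T^-s^m$ for some $m$, and this too is an $R[s^{-1}]$-module of finite dimension over $D_L$.
	Choose $u\in N$ with $\psi(u)<0$.
	Then $u\in R[s^{-1}]$, so the elements $z,zu,zu^2,\dots$ are linearly dependent over $D_L$.
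	Thus, $z$ is killed by a nonzero element of $R'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
	The Euler characteristic and the $\ell^2$-Betti numbers are multiplied by the index on passing to a finite index subgroup.
	So, we may assume that $M$ is orientable and that $G=\pi$ is the fundamental group of a compact special cube complex $X$.
	Let $C$ be the rational cellular chain complex of the universal cover of $X$.
	By Lemma~\ref{l:novikov}, after passing to a further finite cover, $C$ splits along a nonzero wall class $\psi$.
	By Lemma~\ref{l:wall}, $\ker\psi$ is taut.
	By Lemma~\ref{l:transfer}, $N=\ker\phi$ is taut.

	The ring $\Lambda=\qq G\cdot D_N$ is a skew Laurent polynomial ring in one variable over $D_N$.
	Hence, it is a left and right principal ideal domain.
	The $\Lambda$-module $\ch_i(N)=H_i(G;\Lambda)$ is finitely generated.
	By \eqref{e:ore}, its rank is $b_i^{(2)}(G)$, and its torsion submodule is the kernel of the map to $\ch_i(G)$.
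	By \cite[Theorem~1.1]{choi}, the rank is $0$ for $i\ne n/2$.
	So, tautness says that $\ch_j(N)=0$ for $j>n/2$ and that, when $n$ is even, $\ch_{n/2}(N)$ is free of rank $|\chi(M)|$.
	Since $\Lambda$ has infinite dimension over $D_N$, this gives the last sentence of the theorem.

	It remains to consider $i<\lfloor n/2\rfloor$.
	Then $\ch_i(N)$ is a torsion module.
	Regard it as a left module by means of (D1).
	The Universal Coefficient Theorem and Poincar\'e duality give an injection of $\Lambda$-modules,
	\[
		\Ext^1_\Lambda(\ch_i(N),\Lambda)\ \hookrightarrow\ H^{i+1}(G;\Lambda)\cong\ch_{n-i-1}(N).
	\]
	The left hand side is a torsion module, and it is nonzero unless $\ch_i(N)=0$.
	The right hand side is torsion-free, because $n-i-1\ge n/2$.
	Therefore, $\ch_i(N)=0$.
\end{proof}

\begin{remark}\label{r:end}
	Over $\ff_2$, no cube complex is needed.
	Suppose $G$ is any closed aspherical manifold group contained in a RAAG, and $N=\ker\phi$.
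	Since $N$ is normal, \eqref{e:cosets} and Lemma~\ref{l:tor} show that $H_*(G;V_N\otimes V_N)$ is $V_N$, in degree $0$, and this injects into $D_G$.
	As in Lemma~\ref{l:standard}, $N$ is taut over $\ff_2$.
	The last two paragraphs of the proof above then give $\ch_i(N)=0$ for $i\ne\lfloor n/2\rfloor$.

	The corresponding statement is false in every odd characteristic $p$.
	Avramidi, Okun and Schreve \cite{aos1,aos2} construct right-angled Davis manifolds of dimension $7$ with $\ch_j(G)\ne0$ over $\ff_p$ for some $j\geq 4$.
	By \eqref{e:ore}, $\ch_j(\ker\phi)$ is then nonzero for every $\phi$.
	Theorem~\ref{t:main} applies to these same manifolds.

	Over $\qq$, compactness of $X$ is used in Lemma~\ref{l:wall}, where it provides the finite classifying spaces needed to change the characteristic.
	So, the argument does not cover all the manifold groups which embed in RAAGs, and we make no claim about the twisted Singer conjecture for arbitrary aspherical manifolds.
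\end{remark}

\end{document}
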